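# Algebraic resolution of principal and lower Painlevé balances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Yan resolved the movable poles belonging to principal balances and left lower balances open. We give a necessary and sufficient formal condition for an arbitrary Laurent solution of a rational system of ODEs to be resolved by an algebraic change of variables. No homogeneity, Fuchsian condition, condition on resonances, integrability or convergence is assumed. As a consequence, every polynomial system with coefficients rational in time and with the Painlevé property has an algebraic space of initial conditions, in any dimension.

## 1. Previous results

Consider a system

$$u'=f(t,u),\qquad u=(u_1,\dots,u_n).\tag{1}$$

Hu and Yan [HY] treat $f$ polynomial in $u$. They resolve an $n$-parameter family of Laurent solutions with invertible resonance matrix by a triangular change of variables. Under further conditions on exponents and resonances, they make the change canonical for Hamiltonian systems. They point out that an extension to lower balances is needed.

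The strongest related results I know are the following. They are cited from memory, without a literature search.

* Adler and van Moerbeke [AM] prove convergence of weight-homogeneous Laurent solutions. They complete the phase space, including lower balances, for algebraically completely integrable systems. Ercolani and Siggia [ES] construct completions in Hamiltonian examples.
* Chiba [C] treats quasi-homogeneous systems with lower-order perturbations. He characterizes when the series solutions are convergent Laurent series, and resolves principal families by weighted blow-ups.
* Algebraic spaces of initial conditions are known for the Painlevé equations [O] and for isomonodromic systems [IIS]. Guillot and Rebelo [GR] give a birational theory of single-valued vector fields on surfaces.
* Palais [Pa] globalizes univalent vector fields in any dimension. His space has no algebraic structure and need not be Hausdorff.
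* Conte, Fordy and Pickering [CFP] handle negative resonances by a perturbative test, which gives necessary conditions for single-valuedness.

To my knowledge, no resolution theorem for general lower balances was known, nor a general algebraic existence theorem for spaces of initial conditions. Theorems 1 and 2 provide these. Theorem 3 removes the resonance hypotheses from both theorems of [HY] at generic parameter values.

## 2. New results

### Arbitrary balances

We work at $t=0$. Let $\mathbf k$ be a field of convergent Laurent series that contains $\mathbb C(t)$ and is closed under $d/dt$. Assume $f\in\mathbf k(u)^n$. Taking all convergent Laurent series covers the systems of [HY]. If $f$ is rational in $t$, we may take $\mathbf k=\mathbb C(t)$.

A **balance** is any formal solution $\gamma\in\mathbb C((t))^n$ on which the denominators of $f$ do not vanish identically.

A **resolving chart** for $\gamma$ consists of a substitution $u=\phi(t,x)=P(t,x)/Q(t,x)$ and a system $x'=g(t,x)$, where $P,g\in\mathbb C\{t,x\}^n$ and $Q\in\mathbb C\{t,x\}$, such that

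$$\phi_t+\phi_xg=f(t,\phi),\tag{2}$$

and such that the holomorphic solution $x_*(t)$ with $x_*(0)=0$ satisfies

$$Q(t,x_*(t))\not\equiv0,\qquad \phi(t,x_*(t))=\gamma(t),\qquad \det\phi_x(t,x_*(t))\not\equiv0.\tag{3}$$

The chart is **algebraic** if $Q$ and the components of $P$ and $g$ are algebraic over $\mathbf k(x)$. This is the essential requirement: it forbids using a transcendental general solution as the change of variables.

For $\eta=(\eta_1,\dots,\eta_n)$, write $W\in\mathbb C((t))[[\eta]]$ as $\sum_{j\in\mathbb Z}W_j(\eta)t^j$. Its **Hankel rank** is the rank of the matrix $(W_{-1-i-j})_{i,j\ge0}$ over $\operatorname{Frac}\mathbb C[[\eta]]$.

**Theorem 1.** *For any balance $\gamma$, the following are equivalent.*

**(a)** *There is a formal solution $U=P/Q$ of (1), with $P\in\mathbb C[[t,\epsilon_1,\dots,\epsilon_n]]^n$ and $Q\in\mathbb C[[t,\epsilon]]$, such that*
$$Q(t,0)\not\equiv0,\qquad U(t,0)=\gamma,\qquad \det U_\epsilon(t,\epsilon)\not\equiv0.$$

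**(b)** *There is a formal solution $V\in\mathbb C((t))[[\eta]]^n$ with $V(t,0)=\gamma$ and $\det V_\eta(t,0)\not\equiv0$, whose components have finite Hankel rank.*

**(c)** *The balance $\gamma$ has an algebraic resolving chart.*

**(d)** *The series $\gamma$ converges, and the following holds for some $r>0$ smaller than the radii of convergence of $\gamma$ and of the coefficients of $f$. The map $f$ is holomorphic at $(t,\gamma(t))$ for $0<|t|\le r$, and every solution with $u(r)$ close enough to $\gamma(r)$ extends meromorphically to a neighbourhood of $|t|\le r$.*

We then say that $\gamma$ **passes the test**. The classical Painlevé test corresponds to $Q=(t-\epsilon_1)^\ell$ in (a). A general $Q$ allows several poles to coalesce. Condition (b) is the perturbative test of [CFP] together with a finiteness condition.

### The completed phase space

Let $f$ be polynomial in $u$ and holomorphic for $t$ in a domain $T$. The **Painlevé property** means that every local solution continues meromorphically along every path in $T$. By the monodromy theorem, it implies (d) for every meromorphic solution germ. Thus *for a system with the Painlevé property, every pole of every solution has an algebraic resolving chart*.

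**Theorem 2.** *Let $f$ be polynomial in $u$ and rational in $t$, and let $T$ be $\mathbb C$ minus the poles of its coefficients. There exist a smooth separated algebraic space $X$, locally of finite type over $\mathbb C$, a smooth morphism $t:X\to T$, and a regular vector field $D$ on $X$, with the following properties.*

1. *$T\times\mathbb C^n$ is a dense Zariski open subspace of $X$, on which $D=\partial_t+f\cdot\partial_u$. Its complement is a divisor, possibly empty, containing no trajectory of $D$.*
2. *The points over $t_0$ correspond bijectively to the balances at $t_0$ that pass the test, holomorphic solutions included. The correspondence expands $u$ along the trajectory through the point.*
3. *System (1) has the Painlevé property if and only if every path in $T$ lifts along the trajectories of $D$ from every point above its origin. In that case the flow makes $X\to T$ a locally trivial holomorphic bundle.*

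### Triangular and canonical charts

Put $s=t-t_0$. A **full family** is a formal solution $u\in\mathcal O(\Omega)[[s]][s^{-1}]^n$ with $\det\partial u/\partial(t_0,r)\not\equiv0$. Here $\Omega$ is a connected open set of parameters $(t_0,r_2,\dots,r_n)$. A principal balance in the sense of [HY] is full, since the leading coefficient of this determinant is, up to sign, the determinant of the resonance matrix.

**Theorem 3.** *Let $f$ be polynomial in $u$ and holomorphic in $t$. Consider a full family in which $u_1$ has a pole of generic order $\ell\ge1$.*

1. *Every member passes the test, and in particular converges.*
2. *Near each point of a dense open subset of $\Omega$, there is a change of variables*
$$u_1=\tau^{-\ell},\qquad u_i=\sum_{j<m_i}c_{ij}(t,\rho_2,\dots,\rho_{i-1})\tau^j+\rho_i\tau^{m_i}\quad(i\ge2),\tag{4}$$
*with finite sums and holomorphic $c_{ij}$, that turns the family into power series. The new system is holomorphic, with $\tau'\ne0$ on $\tau=0$. Conversely, any change (4) giving such a system produces a full family.*
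3. *If the system is Hamiltonian and $u_1=q_1$, then near the same points the family is resolved by a canonical change, triangular in the order $q_1,\dots,q_d,p_d,\dots,p_1$. The new Hamiltonian is obtained by substituting and dropping the negative powers of $\tau$.*

The condition $u_1=q_1$ can always be arranged by a canonical signed permutation.

### Examples and scope

**A lower balance.** The equation $u''+3uu'+u^3=0$ has the balance $2/t$, with resonances $-1,-2$. It satisfies (a) with $U=(2t+\epsilon_1)/(t^2+\epsilon_1t+\epsilon_2)$. A resolving chart is
$$u=x_2/x_1,\qquad u'=2/x_1-x_2^2/x_1^2,\qquad x_1'=x_2,\quad x_2'=2.$$
Generic nearby solutions have two poles near $0$. So no triangular chart with $\tau'\neq0$ exists, and Theorem 1 needs a wider class of charts.

**Balances can diverge.** The system $x'=-x^2$, $y'=x^2y-x$ has the balance $x=1/t$, $y=\sum_{j\ge1}(j-1)!\,t^j$.

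**The Hankel condition is needed.** The system $x'=-x^2$, $y'=-zx^2y$, $z'=0$ has the solutions
$$x=(t-\eta_1)^{-1},\qquad y=(1+\eta_2)e^{\eta_3/(t-\eta_1)},\qquad z=\eta_3.$$
They satisfy all of (b) except finite Hankel rank, and (d) fails.

**Full families need not be principal.** Transform $x'=-x^2$, $y'=0$ by the polynomial automorphism $u_2=y+x^2$, $u_1=x+u_2^2$. The full family
$$u_1=s^{-4}+2rs^{-2}+s^{-1}+r^2,\qquad u_2=s^{-2}+r$$
has proportional resonance vectors $(-4,-2)$ and $(2,1)$.

I do not claim that the test is a finite algorithm, that it implies the global Painlevé property, or that $X$ is a scheme or is of finite type.

## 3. Quoted results

We use the following standard theorems.

**(F1)** (Popescu [Po].) Let $B\to R$ be a flat map of Noetherian rings with geometrically regular fibres. Every $B$-algebra map from a finitely generated $B$-algebra to $R$ factors through a smooth $B$-algebra.

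**(F2)** (Chevalley.) If a decreasing sequence of ideals in a complete Noetherian local ring has zero intersection, then each power of the maximal ideal contains a member of the sequence.

**(F3)** (Samuel, Buchsbaum.) Formal power series rings in finitely many variables over $\mathbb C$ or $\mathbb C[\lambda]$ are unique factorization domains.

**(F4)** If $A$ is a Noetherian local ring whose completion $\hat A$ is a domain, then $\hat A\cap\operatorname{Frac}A=A$. This follows from faithful flatness.

**(F5)** Finitely many power series algebraic over $\mathbb C(z_1,\dots,z_m)$ are the expansions of regular functions on a common pointed affine étale neighbourhood of $0\in\mathbb C^m$.

**(F6)** The quotient of a scheme $Z$ by an étale equivalence relation $E$ is an algebraic space with étale cover $Z$. It is separated if $E$ is closed in $Z\times Z$.

In Sections 4–6 we write
$$L=\mathbb C((t)),\qquad R=\mathbb C[[t,\eta]],\qquad \mathfrak m=(t,\eta),\qquad \mathfrak p=(\eta).$$
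The local ring $R_{\mathfrak p}$ consists of the quotients $P/Q$ with $Q(t,0)\not\equiv0$. Its completion is $L[[\eta]]$.

## 4. Proof of (a) ⇒ (b)

We start with a version of Kronecker's rationality criterion.

**Lemma 4.** *An element $W\in L[[\eta]]$ has finite Hankel rank if and only if $W\in R_{\mathfrak p}$.*

*Proof.* For $q=\sum q_jt^j\in\mathbb C[[\eta]][t]$, we have $qW\in R$ exactly when
$$\sum_jq_jW_{-1-i-j}=0\quad\text{for all }i\ge0.\tag{5}$$
If $W\in R_{\mathfrak p}$, Weierstrass preparation gives a monic such $q$. Then (5) expresses every column of the Hankel matrix through the first $\deg q$ columns.

Conversely, finite rank gives a relation (5) with $q\neq0$. Hence $W\in\operatorname{Frac}R$, and (F4) gives $W\in R_{\mathfrak p}$. ∎

Assume (a). Let $w=(w_1,\dots,w_n)$ be indeterminates, and define
$$\iota:L[[w]]\to L[[\epsilon]],\qquad w\mapsto U-\gamma.$$
This map is injective. Otherwise, take a nonzero $G$ of least order in its kernel. The chain rule and $\det U_\epsilon\neq0$ put every $\partial G/\partial w_i$ in the kernel. Since $G\notin L$, one of these is nonzero and has smaller order, a contradiction.

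The derivation
$$\nabla=\partial_t+\sum_i\bigl(f_i(t,\gamma+w)-\gamma_i'\bigr)\partial_{w_i}$$
preserves the ideal $\mathfrak w=(w)$ and satisfies $\iota\nabla=\partial_t\iota$.

Call a finite-dimensional differential module over $L$ *trivial* if it is a direct sum of copies of the simple module $(L,\partial_t)$. By semisimplicity, submodules and quotients of trivial modules are trivial, and surjections between trivial modules split.

The ideals $\mathfrak a_m=\iota^{-1}((\epsilon)^m)$ are $\nabla$-stable and have zero intersection. By (F2), for each $l\ge2$ some $\mathfrak a_m$ lies in $\mathfrak w^l$. Thus $\mathfrak w/\mathfrak w^l$ is a quotient of $\mathfrak w/\mathfrak a_m$, which embeds in the trivial module $L[[\epsilon]]/(\epsilon)^m$. So every $\mathfrak w/\mathfrak w^l$ is trivial.

A basis of $\mathfrak w/\mathfrak w^2$ killed by $\nabla$ therefore lifts, order by order, to elements $\eta_1,\dots,\eta_n\in\mathfrak w$ with $\nabla\eta_i=0$. We have $L[[w]]=L[[\eta]]$, and in the coordinates $\eta$ the derivation $\nabla$ is $\partial_t$. Hence $V=\gamma+w(t,\eta)$ solves (1), and $\det V_\eta(t,0)\ne0$.

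Each $\iota(\eta_i)$ is killed by $\partial_t$, so it lies in $\mathbb C[[\epsilon]]$. Thus $\iota$ restricts to an injection $\mathbb C[[\eta]]\to\mathbb C[[\epsilon]]$, which carries the Hankel matrix of $V_i$ to that of $U_i$. The latter has finite rank by Lemma 4, hence so does the former. This proves (b). ∎

## 5. An algebraization lemma

For a column $a=(a_0,\dots,a_N)^T$ of series, let
$$M(a)=(a,\ \partial_{\eta_1}a,\ \dots,\ \partial_{\eta_n}a).$$
"Minor" will mean an $(n+1)\times(n+1)$ minor.

Geometrically, the next lemma concerns a formal meromorphic map to an $n$-dimensional projective variety, with $t$ as a parameter. If the map is an immersion outside codimension two, then it is algebraic in suitable coordinates. The proof combines a parametrization of solutions in the style of Płoski with the homotopy method of Moser and Mather.

**Lemma 5.** *Let $a\in R^{N+1}$ with $a_0\ne0$. Suppose that*

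* **(H1)** *the ratios $a_j/a_0$ generate a field of transcendence degree at most $n$ over $\mathbf k$;*
* **(H2)** *no prime element of $R$ divides all minors of $M(a)$.*

*Then there exist $\alpha\in\mathbb C\{t,x\}^{N+1}$ with components algebraic over $\mathbf k(x)$, a unit $e\in R$, and $\sigma\in R^n$ with $\sigma\equiv\eta\pmod{\mathfrak m^2}$, such that*
$$\alpha(t,\sigma(t,\eta))=e\,a(t,\eta).$$

*Proof.* **Step 1: deforming $a$ to an algebraic vector.** The ring $B=\mathbf k\cap\mathbb C\{t\}$ is a discrete valuation ring with uniformizer $t$, residue field $\mathbb C$ and fraction field $\mathbf k$. The map $B\to R$ is flat because $R$ is torsion-free. Its fibres $R/tR$ and $R[1/t]$ are regular, hence geometrically regular in characteristic zero.

By (F1), the inclusion $B[a_0,\dots,a_N]\subset R$ factors through a smooth $B$-algebra $S$. After inverting an element whose image in $R$ is a unit, we may write
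$$S=B[z,w_1,\dots,w_p]/(G_1,\dots,G_p),$$
where $z$ is a tuple of variables and $\det G_w$ is invertible in $S$. After translating the variables by constants, their images in $R$ lie in $\mathfrak m$. Let $\zeta$ be the image of $z$.

The implicit function theorem gives a convergent $W(t,z)$ with $W(0,0)=0$ and $G(t,z,W)=0$. By formal uniqueness, the image of $w$ in $R$ is $W(t,\zeta)$. Let $A(t,z)$ be the image of $a$ under
$$B[a]\to S\to\mathbb C\{t,z\},\qquad w\mapsto W.$$
Then $a=A(t,\zeta)$, and $A$ satisfies every polynomial relation over $B$ that $a$ satisfies.

By (H2), $M(a)$ has a nonzero minor $\Delta$. Let $\delta$ be its $\mathfrak m$-adic order. Choose a polynomial vector $\bar\zeta\equiv\zeta\pmod{\mathfrak m^{\delta+2}}$. Put
$$\mathcal R=\mathbb C[\lambda][[t,\eta]],\qquad a^\lambda=A\bigl(t,\zeta+\lambda(\bar\zeta-\zeta)\bigr)\in\mathcal R^{N+1}.$$
Orders and initial forms in $\mathcal R$ will refer to the variables $(t,\eta)$. Both $a^\lambda-a$ and $\partial_\lambda a^\lambda$ have order at least $\delta+2$.

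Set $\alpha(t,x)=A(t,\bar\zeta(t,x))$, which is convergent. The vector $W(t,\bar\zeta(t,x))$ solves a square polynomial system over $\mathbf k(x)$ with nonzero Jacobian. So its components, and hence those of $\alpha$, are algebraic over $\mathbf k(x)$.

**Step 2: the minors of $M(a^\lambda)$ have no common prime factor.** The minor $\Delta^\lambda$ corresponding to $\Delta$ differs from $\Delta$ by terms of order at least $\delta+1$. Its initial form is therefore that of $\Delta$, and is independent of $\lambda$.

Suppose $h\in\mathcal R$ divides all minors. Its initial form divides that of $\Delta^\lambda$, so it too is independent of $\lambda$. By (H2), $h|_{\lambda=0}$ is a unit of $R$, so $h$ has order zero. Its initial form is thus a nonzero constant, and $h$ is a unit.

**Step 3: the deformation is infinitesimally trivial.** By (H1), any $n+1$ of the ratios $a_j/a_0$ satisfy a nonzero polynomial relation over $B$. After homogenization, this relation passes to $a^\lambda$. Hence the ratios $a_j^\lambda/a_0^\lambda$ also generate a field of transcendence degree at most $n$ over $\mathbf k$.

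The derivations $\partial_{\eta_i}$ and $\partial_\lambda$ kill $\mathbf k$. So the Jacobian matrix of these ratios with respect to $(\eta,\lambda)$ has rank at most $n$. By row reduction, the augmented matrix $(M(a^\lambda),\partial_\lambda a^\lambda)$ has rank at most $n+1$. Since $M(a^\lambda)$ has rank $n+1$, there are $\mu,\xi_i\in\operatorname{Frac}\mathcal R$ with
$$\partial_\lambda a^\lambda=\mu\,a^\lambda+\sum_i\xi_i\,\partial_{\eta_i}a^\lambda.\tag{6}$$

By Cramer's rule, the product of any minor of $M(a^\lambda)$ with $\mu$ or $\xi_i$ lies in $\mathcal R$ and has order at least $\delta+2$. By Step 2 and unique factorization (F3), $\mu$ and the $\xi_i$ lie in $\mathcal R$. Using the minor $\Delta^\lambda$, we see that they have order at least $2$.

**Step 4: integration.** Since $\xi$ has order at least $2$, Picard iteration for
$$\sigma^\lambda=\eta-\int_0^\lambda\xi(\nu,t,\sigma^\nu)\,d\nu$$
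gains at least one order at each step. It converges to some $\sigma^\lambda\in\mathcal R^n$, with $\sigma^\lambda-\eta$ of order at least $2$.

By (6), the vector $b=a^\lambda(t,\sigma^\lambda)$ satisfies $\partial_\lambda b=\mu(\lambda,t,\sigma^\lambda)\,b$. Therefore
$$a^\lambda(t,\sigma^\lambda)=\exp\Bigl(\int_0^\lambda\mu(\nu,t,\sigma^\nu)\,d\nu\Bigr)\,a.$$
All coefficients are polynomials in $\lambda$, so we may set $\lambda=1$. This gives the lemma. ∎

## 6. Proof of (b) ⇒ (c)

We use the differential equation to construct a vector satisfying (H1) and (H2). Write $\operatorname{Jac}$ for the Jacobian determinant with respect to $\eta$.

By Lemma 4, $V\in R_{\mathfrak p}^n$. By (b), $\operatorname{Jac}(V)$ is a unit of $R_{\mathfrak p}$. The field $K=\mathbf k(V_1,\dots,V_n)$ has transcendence degree at most $n$ over $\mathbf k$. It is **stable under $\partial_t$**, because $V$ solves (1).

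**Lemma 6.** *There is a finite list $y_1,\dots,y_m\in K\cap R_{\mathfrak p}$, beginning with $V_1,\dots,V_n$, with the following property. For every prime element $h\in R$, some $n$ members of the list lie in $R_{(h)}$ and have Jacobian a unit of $R_{(h)}$.*

*Proof.* Choose $\theta\in R\setminus\mathfrak p$ such that all $V_i$ and $\operatorname{Jac}(V)^{\pm1}$ lie in $R[1/\theta]$. If $h\nmid\theta$, the $V_i$ themselves work.

Let $h$ be one of the finitely many prime factors of $\theta$, and let $v$ be its valuation. The series $h(t,0)$ has finite positive order, and its derivative has smaller order. Hence $h\nmid\partial_th$, which gives
$$v(\partial_tG)=v(G)-1\qquad\text{whenever }0<v(G)<\infty.\tag{7}$$

Choose $c\in\mathbb C$ such that $\gamma_i\not\equiv c$ and $v(V_i-c)\le0$ for all $i$. Only finitely many values of $c$ are excluded. The elements $w_i=1/(V_i-c)$ and all their $t$-derivatives lie in $K\cap R_{\mathfrak p}\cap R_{(h)}$.

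The determinant $\operatorname{Jac}(w)=\pm\operatorname{Jac}(V)\prod w_i^2$ is a nonzero element of $R_{(h)}$. Let $l\ge0$ be its valuation. By (7), $\partial_t^l\operatorname{Jac}(w)$ is a unit of $R_{(h)}$. By Leibniz's rule,
$$\partial_t^l\operatorname{Jac}(w)=\sum_{l_1+\dots+l_n=l}\frac{l!}{l_1!\cdots l_n!}\operatorname{Jac}(\partial_t^{l_1}w_1,\dots,\partial_t^{l_n}w_n).$$
All terms lie in the local ring $R_{(h)}$, so one of them is a unit. Add the corresponding $n$ functions to the list, and do this for each $h\mid\theta$. ∎

Write $y_j=b_j/c_j$ in lowest terms in $R$, so that $c_j\notin\mathfrak p$. For $I\subset\{1,\dots,m\}$ define the Segre coordinates
$$a_I=\prod_{j\in I}b_j\prod_{j\notin I}c_j,$$
with $a_\emptyset$ in the role of $a_0$. Their ratios lie in $K$, so (H1) holds.

To check (H2), fix a prime $h$ and put $I=\{j:h\mid c_j\}$. Then $h\nmid a_I$. The indices $j_1,\dots,j_n$ supplied by Lemma 6 lie outside $I$. The minor with rows $I,I\cup\{j_1\},\dots,I\cup\{j_n\}$ equals
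$$\pm a_I^{\,n+1}\operatorname{Jac}(y_{j_1},\dots,y_{j_n}),$$
which is not divisible by $h$.

Now apply Lemma 5. Put $Q=\alpha_\emptyset$, $P_i=\alpha_{\{i\}}$ for $i\le n$, and $\phi=P/Q$. Then
$$\phi(t,\sigma(t,\eta))=V(t,\eta).\tag{8}$$
The map $(t,\eta)\mapsto(t,\sigma)$ is a formal automorphism. So there is a unique $g\in\mathbb C[[t,x]]^n$ with $\partial_t\sigma=g(t,\sigma)$. Differentiating (8) gives (2) and $\det\phi_x\ne0$. Hence
$$g=\phi_x^{-1}\bigl(f(t,\phi)-\phi_t\bigr).$$

The components of the right side are quotients of convergent series. They are also algebraic over $\mathbf k(x)$, since derivatives of algebraic elements are algebraic. As $g$ is a formal power series, (F4) shows that **$g$ converges**.

The series $\sigma(t,0)$ solves $x'=g$ and vanishes at $0$, so it is the holomorphic solution $x_*$. Finally,
$$Q(t,x_*)=e(t,0)\,a_\emptyset(t,0)\not\equiv0.$$
The other two conditions in (3) follow from (8) and its $\eta$-derivative at $\eta=0$. This proves (c). ∎

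## 7. End of the proof of Theorem 1

**(c) ⇒ (d).** This step does not use algebraicity. By (3), $\gamma$ converges. Choose $r$ so small that $Q$, $\det\phi_x$ and the denominators of $f$ are finite and nonzero along the solution for $0<|t|\le r$.

Let $x(t,\epsilon)$ solve $x'=g$ with $x(0,\epsilon)=\epsilon$. For small $\epsilon$, the function $\phi(t,x(t,\epsilon))$ is a meromorphic solution of (1) near $|t|\le r$. The map $\epsilon\mapsto\phi(r,x(r,\epsilon))$ is locally biholomorphic at $0$. So these solutions realize all initial values near $\gamma(r)$.

**(d) ⇒ (a).** We follow the classical proof of E. E. Levi's extension theorem. Let $U(t,\epsilon)$ be the solution with $U(r,\epsilon)=\gamma(r)+\epsilon$. It is single-valued near $|t|=r$ by hypothesis. By holomorphic dependence on initial values, it is holomorphic on $\mathbb A\times\mathbb B$, where $\mathbb A$ is a thin annulus around $|t|=r$ and $\mathbb B$ is a small ball.

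Fix a component $W=\sum W_j(\epsilon)t^j$ of $U$, expanded on $\mathbb A$. For each $\epsilon$, a monic polynomial in $t$ clears its poles in the disc. As in (5), the numerical Hankel matrix at $\epsilon$ has finite rank.

By Baire's theorem, for some $d$ the closed set where this rank is at most $d$ has an interior point. All minors of size $d+1$ then vanish identically on $\mathbb B$. Hence there is a nonzero $q\in\mathcal O(\mathbb B)[t]$ such that $qW$ has no negative powers of $t$. So $W$ extends meromorphically to the product of the disc with $\mathbb B$.

The polar set of $W$ is analytic and misses $\mathbb A\times\mathbb B$. It therefore meets the axis $\epsilon=0$ in a discrete set. Thus the germ of $U$ at the origin has the form $P/Q$ with $Q(t,0)\not\equiv0$. By the identity theorem, it solves (1) and restricts to $\gamma$. Its Jacobian is not identically zero, because $U_\epsilon(r,\epsilon)$ is the identity matrix. This proves (a), and Theorem 1. ∎

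## 8. Proof of Theorem 2

Take $\mathbf k=\mathbb C(t)$. Define an *affine chart* to be a smooth irreducible affine variety $Z$ with a morphism $t:Z\to T$, a regular vector field $D$ with $Dt=1$, and a regular function $\theta$, such that:

* on $Z^\circ=\{\theta\ne0\}$ there is an étale map $(t,\phi):Z^\circ\to T\times\mathbb C^n$ with $D\phi=f(t,\phi)$;
* $\theta$ does not vanish identically on any trajectory germ.

For $z\in Z$, let $\operatorname{sol}(z)$ be the pair consisting of $t(z)$ and the meromorphic solution germ obtained by restricting $\phi$ to the trajectory through $z$. In local coordinates $(t,x)$, the variety $Z$ gives a resolving chart for this germ. So the germ satisfies (d) and passes the test.

**Every balance that passes the test occurs.** Take its algebraic resolving chart. By (F5), $P,Q,g$ are regular on an irreducible affine étale neighbourhood $Z$ of the base point, which we may take to lie over $T$. Put
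$$D=\partial_t+g\cdot\partial_x,\qquad \theta=Q\cdot Q^{2n}\det\phi_x.$$
The points whose trajectories lie in $\{\theta=0\}$ form the Zariski closed set $\{D^j\theta=0\text{ for all }j\ge0\}$. By (3), it misses the base point. Shrink $Z$ to an affine neighbourhood that avoids it.

**Gluing.** For two affine charts, possibly equal, put
$$E=\{(z_1,z_2)\in Z_1\times Z_2:\operatorname{sol}(z_1)=\operatorname{sol}(z_2)\}.$$
Write $\phi_i=P_i/Q_i$ on $Z_i$, with $Q_i$ a power of $\theta_i$. Then $E$ is defined by
$$t(z_1)=t(z_2),\qquad (D_1+D_2)^j(Q_2P_1-Q_1P_2)=0\quad(j\ge0).$$
So $E$ is Zariski closed. Give it the reduced structure.

By uniqueness for ODEs, $E\cap(Z_1^\circ\times Z_2^\circ)$ is the fibre product over $T\times\mathbb C^n$. There, $E$ is locally the graph of a biholomorphism. The product of the local flows of $D_1$ and $D_2$ preserves $E$, and in small nonzero time it moves any given point of $E$ into $Z_1^\circ\times Z_2^\circ$. Hence $E$ is locally the graph of a biholomorphism at every point. It is therefore smooth, and both projections are étale.

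Take the disjoint union of one chart for each balance that passes the test, together with the chart $T\times\mathbb C^n$, on which $\theta=1$. The varieties $E$ form a closed étale equivalence relation on this union. The axioms can be checked on complex points, since all schemes involved are reduced and locally of finite type.

By (F6), the quotient $X$ is a smooth separated algebraic space, locally of finite type. Both $t$ and $D$ descend to $X$, and $t$ is smooth because $Dt=1$. Assertion 2 holds by construction.

**The boundary.** The map $\operatorname{sol}$ is injective on $T\times\mathbb C^n$, so this chart is an open subspace of $X$. It is dense, because its preimage in each $Z$ contains $Z^\circ$. For the same reason its complement contains no trajectory.

The rational map $\phi$ is regular on that preimage. Conversely, if $\phi$ is regular at $z$, then $\operatorname{sol}(z)$ is holomorphic, so $z$ belongs to the preimage. The complement is therefore the union of the polar divisors of the components of $\phi$. This proves assertion 1.

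**Path lifting.** If paths lift, evaluating $u$ along trajectories continues every solution meromorphically.

Conversely, assume the Painlevé property. Every germ obtained by continuing a solution along a path satisfies (d), so it is a point of $X$. In a chart around such a point, the neighbouring germs of the same solution are the points of its trajectory. These germs therefore form the required lift.

In this case, over a disc in $T$ centred at $t_0$, the flow identifies $X$ biholomorphically with the product of the disc and the fibre $X_{t_0}$. ∎

## 9. Proof of Theorem 3

**Part 1.** Expand the coefficients in Taylor series at the given point of $\Omega$. This gives (a), with $Q$ a power of $t-t_0$. The Jacobian remains nonzero because $\Omega$ is connected.

**Part 2.** We use the truncation idea of [HY], one variable at a time. Start in any open subset of $\Omega$ and shrink it as needed. Put $\mathcal A=\mathcal O(\Omega)[[s]]$, so that $t=t_0+s\in\mathcal A$. After shrinking, $u_1=\tau^{-\ell}$, where $\tau$ is $s$ times a unit.

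Suppose $y\in\mathcal A^n$ restricts at $s=0$ to a coordinate system on $\Omega$. Then every element of $\mathcal A[1/s]$ has a unique Laurent expansion $\sum c_j(y)\tau^j$ with holomorphic $c_j$. The coefficients are found successively by Taylor's formula.

Assume that $\rho_2,\dots,\rho_{i-1}\in\mathcal A$ have been constructed, and that the restrictions of $t,\rho_2,\dots,\rho_{i-1}$ to $s=0$ have independent differentials. Complete them to a coordinate system by functions $z$, and expand
$$u_i=\sum_jc_{ij}(t,\rho_2,\dots,\rho_{i-1},z)\tau^j.$$
Some coefficient depends on $z$. Otherwise the $i+1$ forms $dt,du_1,\dots,du_i$ would lie in the span of the $i$ forms $dt,d\tau,d\rho_2,\dots,d\rho_{i-1}$, contradicting fullness.

Let $m_i$ be the first index whose coefficient depends on $z$. Set $\rho_i=\sum_{j\ge m_i}c_{ij}\tau^{j-m_i}$, and shrink so that $d_zc_{i,m_i}$ vanishes nowhere. This continues the induction and yields (4).

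The Jacobian determinant of (4) is a nonzero constant times a power of $\tau$. So the right sides of the new system are Laurent polynomials in $\tau$, with coefficients holomorphic in $(t,\rho)$. On the family they equal $\partial_s\tau$ and $\partial_s\rho_i$, which lie in $\mathcal A$. By uniqueness of expansions, no negative powers occur. Also $\partial_s\tau$ is a unit, so $\tau'\ne0$ on $\tau=0$.

Conversely, solve such a system with $\tau(t_0)=0$ and $\rho(t_0)=r$. At $t=t_0$, the Jacobian of $(\tau,\rho)$ with respect to $(t_0,r)$ is $-\tau'\ne0$. Substitution in (4) gives a full family.

**Part 3.** Apply Part 2 with the variables $q$ listed first. Write the new coordinates as $(\tilde q,y)$, where $\tilde q_1=\tau$ and $q=\psi(t,\tilde q)$. Call a function or form *purely polar* if its coefficients are finite sums of strictly negative powers of $\tau$, with coefficients holomorphic in the other coordinates. The exterior derivative preserves this property.

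Let $\Theta=p\cdot dq-H\,dt$. The flow preserves $d\Theta$ and $dt$, and is transverse to $\tau=0$. Hence $d\Theta$ is holomorphic across $\tau=0$, and it is nondegenerate on each slice $t=\text{const}$. Put $\Pi=\psi_{\tilde q}^Tp$ and $\chi=\psi_{\tilde q}^{-1}\psi_t$. Then
$$\Theta=\Pi\cdot d\tilde q-(H-\Pi\cdot\chi)\,dt.$$

The coefficient of $dy_j\wedge d\tilde q_i$ in $d\Theta$ is $\partial\Pi_i/\partial y_j$. So the matrix $\Pi_y$ is holomorphic, and it is invertible by nondegeneracy. Split $\Pi=\tilde p+N$ into its holomorphic and purely polar parts. Then $N$ is independent of $y$, and $(t,\tilde q,\tilde p)$ is a holomorphic coordinate system. The change
$$q=\psi(t,\tilde q),\qquad p=(\psi_{\tilde q}^T)^{-1}\bigl(\tilde p+N(t,\tilde q)\bigr)$$
is triangular in the stated order, because $\psi_{\tilde q}$ is lower triangular.

By (4), $\chi_1=0$ and, for $i\ge2$,
$$\tau^{m_i}\chi_i=\partial_t\psi_i-\sum_{1<j<i}(\partial_{\tilde q_j}\psi_i)\,\chi_j.$$
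The derivatives of $\psi_i$ on the right contain only powers of $\tau$ below $m_i$. By induction, every $\chi_i$ is purely polar.

Let $H_+$ be the part of $H$ with nonnegative powers of $\tau$ in the coordinates $(t,\tilde q,\tilde p)$. In these coordinates, $\Theta-(\tilde p\cdot d\tilde q-H_+dt)$ is purely polar. Its differential is both purely polar and holomorphic, so it vanishes. Thus
$$d\Theta=d(\tilde p\cdot d\tilde q-H_+\,dt).$$
The change is therefore canonical, with new Hamiltonian $H_+$. ∎
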